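\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The smallest densities in strong multiplicity one for GL$(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n$, all the densities below $1/n^2$ at which the Hecke eigenvalues of two distinct cuspidal representations of Galois type for ${\rm GL}(n)$ can differ. They are the numbers $(1-1/k)/n^2$ with $k\geq 2$, the first of which is Ramakrishnan's constant $1/2n^2$. We describe the pairs that attain them, and show that Ramakrishnan's constant is sharp for local components only when $n$ is a power of $2$. We also prove that for fixed $n$ the set of all densities is well-ordered. Over a function field these results apply to all cuspidal representations.
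\end{abstract}
\maketitle

\section*{Introduction}

Let $F$ be a global field, and write $\mathcal A_0({\rm GL}_n(\A_F))$ for the set of unitary cuspidal automorphic representations of ${\rm GL}_n(\A_F)$. If $\pi$ belongs to this set and is unramified at $v$, let $a_v(\pi)$ be the trace of its Langlands class. To two such representations we attach the sets of unramified places
\begin{align*}
S=\{v \mid a_v(\pi)\neq a_v(\pi')\}\qquad\text{and}\qquad S^*=\{v\mid \pi_v\not\simeq\pi'_v\},
\end{align*}
so that $S\subset S^*$. We write $\delta$ for Dirichlet density.

If $\pi\not\simeq\pi'$, then $S^*$ is infinite by Jacquet--Shalika~\cite{JS81}. Ramakrishnan conjectured that it has density at least $1/2n^2$, and proved this for $n=2$~\cite{Ra94,Ra94b}. Rajan~\cite{Raj98} proved the same bound for the traces of $\ell$-adic representations, and a construction of Serre~\cite{Se77} attains it. For ${\rm GL}(2)$, Walji~\cite{Wa14} showed that the bound doubles, from $1/8$ to $1/4$, unless both representations are dihedral. His method has been developed further by Wong~\cite{Wo22} and Tsang~\cite{Ts24}. In higher rank there are bounds conditional on functoriality~\cite{Wa19}, and results of Martin--Walji~\cite{MW17} on finite groups in small dimension. It is also known that the values of $\delta(S)$ for Artin representations, taken over all $n$, are dense in $[0,1]$~\cite{Wa16}.

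This leaves two questions for a given $n$. Which densities occur above Ramakrishnan's bound? Which pairs are responsible for the small ones?

We say that $\pi,\pi'$ form a pair \emph{of Galois type} if, after twisting both by one Hecke character, their Langlands classes at almost all places are those of two irreducible representations which are either both $\ell$-adic representations of ${\rm Gal}(\overline F/F)$ (for one isomorphism $\overline{\Q}_\ell\simeq\C$) or both complex representations of the Weil group $W_F$. The densities $\delta(S)$ and $\delta(S^*)$ then exist. Over a function field every pair is of Galois type, by L.~Lafforgue~\cite{La02}.

Our main result is:

\begin{theorem}\label{t1}
Let $\pi,\pi'\in\mathcal A_0({\rm GL}_n(\A_F))$ be distinct and form a pair of Galois type. Then either $\delta(S)\geq 1/n^2$, or
\begin{align*}
\delta(S)=\frac1{n^2}\Big(1-\frac1k\Big)\qquad\text{for an integer }k\geq2.
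\end{align*}
\end{theorem}

\begin{remark}
For every $n$, each of these values occurs (see Section~\ref{s5-1}).

The theorem is proved for two irreducible characters of degree $n$ of an arbitrary compact group $G$. Applied to $G\times\{\pm1\}$, it shows that a single such character is non-zero on a set whose measure is either $2(1-1/k)/n^2$ or at least $2/n^2$. This refines Serre's bound $1/n^2$ for the density of non-zero traces of Frobenius~\cite{Se81}.
\end{remark}

The second question is answered by:

\begin{theorem}\label{t2}
Let $\pi,\pi'$ be as in Theorem~\ref{t1}, with $\delta(S)<1/n^2$. Then there are $c\in\{1,2,4\}$ and a solvable Galois extension $E/F$ of degree $n^2/c$ with the following properties.
\begin{itemize}
\item[(i)] We have $a_v(\pi)=a_v(\pi')=0$ for almost all $v$ that do not split completely in $E$.
\item[(ii)] Over $E$, each of the two associated representations is a sum of $c$ distinct characters, each with multiplicity $n/c$.
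\item[(iii)] If $c=4$, then $\delta(S)=8/9n^2$.
\end{itemize}
In particular, if $n\geq2$, then $\pi$ and $\pi'$ admit a common non-trivial self-twist.
\end{theorem}

\begin{remark}
Thus, for $n\geq 2$, we have $\delta(S)\geq1/n^2$ as soon as one of the representations has no self-twist. For $n=2$ this is Walji's bound.

Theorems 1 and 3(i) of~\cite{Wa14} show that a pair for ${\rm GL}(2)$ over a number field for which $S$ has lower density less than $1/4$ consists of dihedral representations. Such a pair is of Galois type. So for $n=2$, Theorems~\ref{t1} and~\ref{t2} hold for all cuspidal representations, with lower density in place of $\delta$. The values below $1/4$ are exactly $1/8,1/6,3/16,1/5,\dots$.
\end{remark}

Ramakrishnan's conjecture concerns $S^*$ rather than $S$. One may ask whether its constant is still the best possible for this larger set. The answer depends on the factorization of $n$.

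\begin{theorem}\label{t3}
Let $\pi,\pi'$ be as in Theorem~\ref{t1}, with $n\geq2$, and let $p$ be the largest prime factor of $n$. Then
\begin{align*}
\delta(S^*)\geq\frac1{n^2}\Big(1-\frac1p\Big).
\end{align*}
If $n$ has two distinct odd prime factors, then $\delta(S^*)\geq1/n^2$.
\end{theorem}

\begin{remark}
The first bound is sharp whenever $n$ has at most one odd prime factor (see Section~\ref{s5-2}). In particular, $1/2n^2$ is optimal for local components if and only if $n$ is a power of $2$.
\end{remark}

The results and conjectures of~\cite{Wa14} follow a pattern: once the extremal pairs are removed, a strictly better bound holds. We show that this continues at every stage and in every rank.

\begin{theorem}\label{t4}
For each $n$, the densities $\delta(S)$ of pairs of Galois type, over all global fields, form a well-ordered set of rational numbers.
\end{theorem}

The examples referred to above are the following.

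\begin{theorem}\label{t5}
Over every global field there exist pairs of Galois type for ${\rm GL}(n)$ with
\begin{itemize}
\item $\delta(S)=(1-1/k)/n^2$, for any $n\geq1$ and $k\geq2$;
\item $\delta(S^*)=(1-1/p)/n^2$, for any prime $p$ and $n=2^bp^a$ with $a\geq1$, $b\geq0$.
\end{itemize}
\end{theorem}

We do not prove Ramakrishnan's conjecture for general cuspidal representations over number fields. Our arguments need a group of which $\pi$ and $\pi'$ are representations. For general $\pi$ and $n\geq 3$, they show only what the existence of the Langlands group would imply.

The earlier bounds come from moments of the difference of the two characters. We use its \emph{rank} instead, that is, the dimension $2n^2$ of the span of its translates. From this point of view the bound $1/2n^2$ is the uncertainty inequality of Donoho--Stark~\cite{DS89} and Meshulam~\cite{Me92}, and Theorem~\ref{t1} is an inverse theorem for that inequality up to a factor of two, in the spirit of Kneser's theorem on sumsets. We build a normal subgroup by adding translates of the support one at a time, each overlapping the earlier ones in at least half of its points. The main step is to show that the support lies in one coset of this subgroup.

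Three ideas are borrowed from elsewhere. The count of translates that meet an interpolation set exactly once follows Karger's count of minimum cuts~\cite{Ka00}. The random interpolation sets are determinantal processes, as in~\cite{Ly03}. Inequality~\eqref{frame} is a form of the rank bound for design matrices~\cite{DSW14}. We also note that Theorem~\ref{t4} is analogous to Eberhard's theorem on commuting probabilities~\cite{Eb15}. The classification of finite simple groups enters only through a theorem of Howlett--Isaacs~\cite{HI82}, which is used for the solvability and the self-twist in Theorem~\ref{t2}.

Section~\ref{s1} translates the problem to compact groups and proves two counting lemmas. Theorem~\ref{t1} is proved in Section~\ref{s2}, Theorems~\ref{t2} and~\ref{t3} in Section~\ref{s3}, and Theorem~\ref{t4} in Section~\ref{s4}. Section~\ref{s5} contains the examples.

\section{Preliminaries}\label{s1}

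\subsection*{Passage to a compact group}
Let $\pi\not\simeq\pi'$ be a pair of Galois type, with associated representations $\sigma,\sigma'$.

In the $\ell$-adic case, let $\mathbf G$ be the Zariski closure of the image of $\sigma\oplus\sigma'$. It is reductive. Let $X\subset\mathbf G$ be closed and stable under conjugation. By the Chebotarev density theorem, the places with Frobenius in $X$ have density equal to the proportion of components of $\mathbf G$ that lie in $X$ (see~\cite{Se81,Raj98}). Let $G$ be a maximal compact subgroup of $\mathbf G(\C)$, with Haar probability measure $\mu$. It is Zariski dense and has the same component group, so this proportion equals $\mu(X\cap G)$.

In the Weil group case no twist is needed, and $\sigma,\sigma'$ are unitary. Let $G$ be the closure of the image of $\sigma\oplus\sigma'$. The Frobenius classes are equidistributed in $G$ for Dirichlet density, because the $L$-function of a non-trivial irreducible unitary representation of $W_F$ is holomorphic and non-zero at $s=1$.

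In both cases we obtain a compact Lie group $G\subset{\rm U}(n)\times{\rm U}(n)$ whose projections $\rho,\rho'$ are irreducible and inequivalent. Its open normal subgroups correspond to finite Galois extensions of $F$. Let $\chi,\chi'$ be the characters of $\rho,\rho'$, and put
\begin{align*}
f=\chi-\chi',\qquad T=\{x\in G\mid f(x)\neq0\}.
\end{align*}
Then $\delta(S)=\mu(T)$. Likewise $\delta(S^*)=\mu(T^*)$, where $T^*$ is the set of $x$ for which $\rho(x)$ and $\rho'(x)$ have different characteristic polynomials. An element lies in $T^*$ if one of its powers lies in $T$.

Over a function field, \cite{La02} treats central characters of finite order. A general cuspidal representation is a twist of one of these by a character $z^{\deg}$. We choose $\ell$ and $\overline\Q_\ell\simeq\C$ so that the two constants $z$ involved are $\ell$-adic units.

\subsection*{Notation}
Let $Z$ be the group of elements of $G$ on which $\rho\oplus\rho'$ is scalar. A bar denotes the image in $\bar G=G/Z$. Note that $TZ=T$. Let $C$ be the space spanned by the matrix coefficients of $\rho$ and $\rho'$, and set
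\begin{align*}
r=\dim C=2n^2,\qquad \kappa=r\mu(T)=2n^2\delta(S).
\end{align*}
The translate $f_g(x)=f(g^{-1}x)$ is non-zero exactly on $gT$. We will use the following four facts.

\begin{itemize}
\item[(F1)] The $f_g$ span $C$. Two of them, $f_g$ and $f_{g'}$, are proportional only if $\bar g=\bar g'$. The evaluations at $x$ and $y$ are proportional on $C$ only if $\bar x=\bar y$. These hold because the matrices $(\rho(g),\rho'(g))$ span $M_n(\C)\times M_n(\C)$.

\item[(F2)] The set $\bar T$ does not contain $1$, and is stable under conjugation and inversion. If $\bar x\in\bar T$ has finite order $o$ and $(j,o)=1$, then $\bar x^j\in\bar T$. For the last claim, scale $(\rho\oplus\rho')(x)$ so that its eigenvalues are $o$-th roots of unity, and apply a Galois automorphism.

\item[(F3)] Put $P=(\chi+\chi')/2n$. Schur orthogonality gives
\begin{align}\label{conv}
\int_G f(gx)\overline{f(x)}\,dx=2P(g).
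\end{align}
Hence $\chi$ and $\chi'$ both vanish outside the open normal subgroup $N$ generated by $T$. It follows that $[G:N]=\langle\chi,\chi\rangle_N$, and this divides $n^2$ by Clifford's theorem.

\item[(F4)] If $x\in T$ and $g\in G$ commute modulo $Z$, then they commute. Indeed, if $gxg^{-1}=zx$ with $z$ a scalar, then $f(x)=zf(x)$.
\end{itemize}

\subsection*{Random interpolation sets}
Let $u_1,\dots,u_r$ be an orthonormal basis of $C$. Then
\begin{align}\label{kernel}
\sum_i u_i(x)\overline{u_i(y)}=rP(xy^{-1}).
\end{align}
Define an operator $Q$ on $C$ by $\langle Qu,u'\rangle=\int_Tu\,\overline{u'}$. We have $0\leq Q\leq1$, $Qf=f$ and $\tr Q=\kappa$. Let $1=\lambda_1,\lambda_2,\dots,\lambda_r$ be its eigenvalues.

\begin{lemma}\label{finite}
If $\kappa<2$, then $\bar G$ is finite and
\begin{align*}
\prod_{i\geq2}(1-\lambda_i)\leq\frac r{|\bar G|}.
\end{align*}
\end{lemma}

\begin{proof}
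Choose $(x_1,\dots,x_r)\in G^r$ at random, with probability density $|\det(u_i(x_j))|^2/r!$. Let $\nu_g$ be the number of $j$ with $x_j\in gT$. The density is invariant under left translation, so the law of $\nu_g$ does not depend on $g$. The integral form of the Cauchy--Binet identity gives
\begin{align*}
\mathbb E\,z^{\nu_1}=\det\big(1+(z-1)Q\big)=z\prod_{i\geq2}(1-\lambda_i+\lambda_iz).
\end{align*}
So $\nu_g=1$ with probability $\prod_{i\geq2}(1-\lambda_i)$. This is positive, since $\sum_{i\geq2}\lambda_i<1$.

Almost surely, evaluation at the $x_j$ is an isomorphism $C\to\C^r$. If $\nu_g=1$, then $f_g$ maps to a multiple of a coordinate vector. By (F1), this happens for at most $r$ elements $\bar g$. Taking expectations over any finite set of elements $\bar g$ proves both assertions.
\end{proof}

\textbf{From here to the end of Section~\ref{s3} we assume that $\kappa<2$.} We put $m=|\bar T|$, so that $\kappa=rm/|\bar G|$.

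\subsection*{Counting relative to a normal subgroup}
Let $K\supset Z$ be a normal subgroup of $G$. Put $\Gamma=G/K$ and $w=\dim C|_K$. Then $w$ is the dimension of the span of $(\rho\oplus\rho')(K)$, and hence also of the span of the $f_h$ with $h\in K$. We have $w=1$ only if $\bar K=1$. Let $U$ be the image of $T$ in $\Gamma$. For $q\in U$, let $m_q$ be the number of points of $\bar T$ above $q$.

\begin{lemma}\label{relative}
(i) For every $q\in U$ we have $m_q\geq|\bar K|/w$.

(ii) There is a non-empty subset $\Sigma\subset U$ with
\begin{align*}
\kappa\geq\frac{wm}{|\bar K|}\cdot\frac1{|\Sigma|}.
\end{align*}
If $\gamma\Sigma\neq\Sigma$ for every $\gamma\neq1$ in $\Gamma$, then the factor $1/|\Sigma|$ can be replaced by $2/(|\Sigma|+1)$.
\end{lemma}

\begin{proof}
(i) Choose $w$ points of the coset $q$ at which evaluation is injective on $C|_q$. Each of the $|\bar K|$ translates $h\bar T$, with $h\in\bar K$, contains one of these points. Each point lies in exactly $m_q$ of the translates.

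(ii) For each irreducible representation $\theta$ of $K$, of degree $d_\theta$, fix a primitive idempotent $\epsilon_\theta$ in the corresponding block of the convolution algebra of $K$. Put $C_\theta=C*\epsilon_\theta$. This space is stable under left translation by $G$. Summing over the $\theta$ with $C_\theta\neq0$, we have
\begin{align*}
r=\sum_\theta d_\theta\dim C_\theta,\qquad w=\sum_\theta d_\theta^2.
\end{align*}
Restriction to a coset $q$ maps $C_\theta$ into $V_q=L^2(q)*\epsilon_\theta$. Since $K$ is normal, it acts on $V_q$ by left translation. This representation is irreducible of dimension $d_\theta$, and the restriction map is equivariant.

Choose a minimal subset $B_\theta\subset\Gamma$ such that $C_\theta\to\bigoplus_{b\in B_\theta}V_b$ is injective. For $b\in B_\theta$, let $W_b\subset C_\theta$ consist of the functions that vanish on $B_\theta\setminus\{b\}$. By minimality $W_b\neq0$, so $W_b\simeq V_b$. This has two consequences. First, $\dim C_\theta=d_\theta|B_\theta|$. Second, the restriction of $W_b$ to any coset is zero or injective, so all non-zero elements of $W_b$ are supported on the same set of cosets.

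Now fix $\theta$ with $C_\theta\neq0$ and with $B=B_\theta$ as small as possible. Then $r\geq w|B|$, so
\begin{align*}
\kappa\geq\frac{wm}{|\bar K|}\cdot\frac{|B|}{|\Gamma|}.
\end{align*}
By (F1) we have $f*\epsilon_\theta\neq0$. Let $\Sigma\subset U$ be the set of cosets on which this function is not identically zero. Every translate $\gamma\Sigma$ meets $B$, and
\begin{align*}
\sum_{\gamma\in\Gamma}|\gamma\Sigma\cap B|=|\Sigma||B|.
\end{align*}
Thus $|\Sigma||B|\geq|\Gamma|$, which is the first claim. If $\gamma\Sigma\cap B=\{b\}$, then $\gamma\Sigma$ is the support of $W_b$. So if the translates of $\Sigma$ are distinct, at most $|B|$ of them meet $B$ only once. In that case $|\Sigma||B|\geq2|\Gamma|-|B|$, which is the second claim.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s2}

For $g\in\bar G$, put $t_g=|g\bar T\cap\bar T|$. By (F2), this is also the number of pairs $(x,y)\in\bar T^2$ with $xy=g$. We first show that some translate of $\bar T$ has a large overlap with $\bar T$.

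\begin{lemma}\label{overlap}
If $m\geq3$, then $t_g\geq m/2$ for some $g\neq1$.
\end{lemma}

\begin{proof}
Let $t=\max_{g\neq1}t_g$, and suppose that $t<m/2$. Put $\eta=r/|\bar G|$, so that $\eta<2/m$.

Let $x,y\in\bar T$ with $y\neq x^{\pm1}$. Such a pair exists because $m\geq3$. The three pairs
\begin{align*}
(x,y),\qquad(y,y^{-1}xy),\qquad(xyx^{-1},x)
\end{align*}
have the same product, and the first differs from the other two. So $t\geq2$ and $m\geq5$. Moreover, if $t=2$ then the last two pairs always coincide, and $\bar N$ is abelian.

For $x\in\bar G$ put $\alpha_x=|f(x)|^2/(2|\bar G|)$. These numbers sum to $1$, and $\alpha_{x^{-1}}=\alpha_x$. By~\eqref{conv} and Cauchy--Schwarz, $|P(g)|^2\leq t_g\sum_x\alpha_{gx}\alpha_x$. Also $P(1)=1$ and $\sum_{g\in\bar G}|P(g)|^2=1/\eta$. Therefore
\begin{align}\label{frame}
\frac m2-1<\frac1\eta-1\leq\sum_{x\neq y}t_{yx^{-1}}\alpha_x\alpha_y\leq t\Big(1-\sum_x\alpha_x^2\Big)\leq t\Big(1-\frac1m\Big).
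\end{align}
This forces $m$ to be odd and $t=(m-1)/2$.

\smallskip
\emph{The case $m\geq7$.} By~\eqref{kernel},
\begin{align*}
\tr Q^2=\eta^2\sum_{g\in\bar G}t_g|P(g)|^2\leq t\eta+(m-t)\eta^2<1+\frac1m+\frac2{m^2}.
\end{align*}
So $\sum_{i\geq2}\lambda_i^2<9/49$, and in particular $\lambda_i<1/2$ for $i\geq2$. On $[0,1/2]$ we have $\log(1-\lambda)\geq-\lambda-\lambda^2$. Since $\sum_{i\geq2}\lambda_i<1$, we obtain
\begin{align*}
\prod_{i\geq2}(1-\lambda_i)>e^{-58/49}>\frac3{10}>\frac27>\eta.
\end{align*}
This contradicts Lemma~\ref{finite}.

\smallskip
\emph{The case $m=5$.} Here $t=2$, so $\bar N$ is abelian, and~\eqref{frame} gives
\begin{align}\label{range}
\frac5{13}\leq\eta<\frac25.
\end{align}
By (F2), $\bar T$ is the disjoint union of the sets of generators of some non-trivial cyclic subgroups. The possible lists of their orders are
\begin{itemize}
\item $(2,2,2,2,2)$;
\item $(2,2,2,o)$ or $(2,4,o)$, with $o\in\{3,4,6\}$;
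\item $(2,o)$, with $o\in\{5,8,10,12\}$;
\item $(2,o,o')$, with $o,o'\in\{3,6\}$.
\end{itemize}
In the first three cases $|\bar N|$ divides $20$, $32$ or $48$. By (F3), $\eta$ is an integer multiple of $2/|\bar N|$, hence of $1/10$, $1/16$ or $1/24$. No such number satisfies~\eqref{range}.

In the last case, write $\bar T=\{z,a^{\pm1},b^{\pm1}\}$ with $z^2=1$. We claim that $t_{x^2}=1$ for $x\in\bar T\setminus\{z\}$. A representation of $x^2$ as a product of two distinct elements would give $t_{x^2}\geq3$. If $x^2=y^2$ with $y\neq x$, then $y\neq z,x^{-1}$ because $x^4\neq1$. The element $xy^{-1}=x^{-1}y$ would then have four representations. This proves the claim. The middle sum in~\eqref{frame} is therefore at most
\begin{align*}
2-2\alpha_z^2-3\sum_{x\neq z}\alpha_x^2\leq2-\Big(\frac12+\frac43\Big)^{-1}=\frac{16}{11}<\frac32,
\end{align*}
by Cauchy--Schwarz. This contradicts~\eqref{frame}.
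\end{proof}

We now construct the normal subgroup. The $i$-th \emph{increment} of a sequence $g_1,g_2,\dots$ in $\bar G$ is the set
\begin{align*}
g_i\bar T\setminus(g_1\bar T\cup\dots\cup g_{i-1}\bar T).
\end{align*}
Call a finite sequence a \emph{chain} if $g_1=1$ and every increment after the first has at most $m/2$ elements. Repetitions are allowed.

Let $\bar K$ be the set of elements that occur in some chain, and let $K$ be its preimage in $G$. If $g$ occurs in a chain, we may append to that chain the translate by $g$ of any other chain. So $\bar K$ is a subgroup, and it is normal by (F2). Concatenating chains shows that every chain extends to a \emph{complete} one, in which every element of $\bar K$ occurs. Consequently
\begin{align}\label{closed}
|g\bar T\cap\bar K\bar T|<\frac m2\qquad\text{for all }g\notin\bar K.
\end{align}

We use the notation of Lemma~\ref{relative} for this $K$, and put $u=|U|$. Let $d_1=m,d_2,\dots,d_j$ be the sizes of the non-empty increments of a complete chain. The corresponding translates of $f$ form a triangular system, so they are linearly independent. Hence $j\leq w$, and
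\begin{align}\label{chain}
u|\bar K|=d_1+\dots+d_j\leq\frac{(j+1)m}2\leq\frac{(w+1)m}2.
\end{align}

\begin{proposition}\label{onecoset}
The set $T$ lies in a single coset of $K$.
\end{proposition}

\begin{proof}
Suppose that $U=\{q,q'\}$ has two elements, with $m_q\geq m/2$. An element $g$ with $gq=q'$ lies outside $\bar K$ and violates~\eqref{closed}.

Suppose that $u\geq3$. Then $m\geq3$, so $\bar K\neq1$ by Lemma~\ref{overlap}, and $w\geq2$. Let $\Sigma$ be as in Lemma~\ref{relative}. If $\gamma\Sigma=\Sigma$ for some $\gamma\neq1$, then Lemma~\ref{relative}(i) and~\eqref{closed} give
\begin{align*}
\frac{|\Sigma||\bar K|}w\leq\sum_{q\in\Sigma}m_q<\frac m2,
\end{align*}
and so $\kappa>2$ by Lemma~\ref{relative}(ii). Otherwise, Lemma~\ref{relative}(ii) and~\eqref{chain} give
\begin{align*}
\kappa\geq\frac{wm}{|\bar K|}\cdot\frac2{u+1}\geq\frac{2w}{w+1}\cdot\frac{2u}{u+1}\geq\frac43\cdot\frac32=2.
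\end{align*}
Both conclusions contradict $\kappa<2$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{t1}.}
Write $T\subset sK$ with $s\in T$. The space $C$ is spanned by functions supported on single cosets of $K$. So $r=w|\Gamma|$ and $\kappa=wm/|\bar K|$. Thus the integer $D=2|\bar K|-wm$ is positive, and
\begin{align*}
n^2\delta(S)=1-\frac D{2|\bar K|}.
\end{align*}
It suffices to show that $D\leq2$. If $w=1$, then $|\bar K|=m=D=1$.

Let $w\geq2$, and take any complete chain. If $j<w$, then~\eqref{chain} gives $D\leq0$. So $j=w$, and the translates with non-empty increments form a basis of $C|_{sK}$. Only the last of them is non-zero on the last increment, so all evaluations there are proportional. By (F1), $d_w=1$. Therefore
\begin{align}\label{defect}
D=2-\sum_{1<i<w}(m-2d_i).
\end{align}
Each term of the sum is non-negative, so $D\leq2$.\qed

\section{Proof of Theorems~\ref{t2} and~\ref{t3}}\label{s3}

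We keep the notation of the previous section. In a chain, each translate of $\bar T$ after the first meets an earlier one. So $\bar K$ lies in the group generated by $\bar T\bar T^{-1}$, and Proposition~\ref{onecoset} shows that the two are equal. Since $T=T^{-1}$, we have $K\subset N$ and $[N:K]\leq2$.

We make two observations. First, if $K$ is abelian then so is $N$. Indeed, $\rho\oplus\rho'$ then contains $w$ distinct characters $\psi$ of $K$, and $f(sh)=\sum_\psi c_\psi\psi(h)$ for $h\in K$. Every $c_\psi$ is non-zero, because the $K$-translates of $f$ span a space of dimension $w$. But $c_\psi=0$ if $s$ moves the $\psi$-eigenspace. So $s$ centralizes $K$.

Second, suppose that $N$ is abelian. By Clifford's theorem, $\rho|_N$ consists of $c$ distinct characters, each with multiplicity $n/c$, for some $c$. By (F3), $[G:N]=n^2/c$, so the same $c$ occurs for $\rho'$. Also $\langle\chi,\chi'\rangle_N=0$, so the $2c$ characters are distinct. Hence
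\begin{align}\label{cw}
2c=\dim C|_N=w[N:K].
\end{align}

\begin{proposition}\label{types}
The group $N$ is abelian. If $n^2\delta(S)=1-1/k$, then one of the following holds.
\begin{itemize}
\item[(I)] $c=1$, the group $\bar N$ is cyclic of order $k$, and $\bar T=\bar N\setminus\{1\}$.
\item[(II)] $c=2$, $[N:K]=2$, the group $\bar K$ is cyclic of order $k$, and $\bar T$ is $\bar s\bar K$ with one point removed.
\item[(III)] $c\in\{2,4\}$, $k=9$, $\bar K\simeq(\Z/3\Z)^2$, and $\bar T$ consists of two pairs of mutually inverse elements.
\end{itemize}
\end{proposition}

\begin{proof}
If $w\leq3$, then $K$ acts through one-dimensional characters, so $K$ and $N$ are abelian. For $w\leq2$, equation~\eqref{cw} leaves two possibilities. If $c=1$, then (I) holds. Otherwise $w=c=[N:K]=2$. Then the ratio of the two characters of $K$ is faithful on $\bar K$, and $|\bar K|=d_1+d_2=m+1$, so (II) holds.

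Assume from now on that $w\geq3$. Then $m\geq2$, since $1\leq d_2\leq m/2$. By~\eqref{defect}, every complete chain satisfies
\begin{align}\label{tight}
\sum_{1<i<w}(m-2d_i)\leq1.
\end{align}

\smallskip
\emph{The case $m\geq6$.} Let $\Lambda$ be the union of the last two non-empty increments of a complete chain. The evaluations at points of $\Lambda$ span a space of dimension two, and any two of them are independent. So a function in $C$ that is not zero on all of $\Lambda$ has at most one zero there. Fix $x\in\Lambda$. Since $x\in g\bar T$ if and only if $g\in x\bar T$, the sets
\begin{align*}
x\bar T\setminus y\bar T,\qquad y\in\Lambda\setminus\{x\},
\end{align*}
are pairwise disjoint. There are $d_{w-1}\geq(m-1)/2$ of them, so one has at most two elements. This gives $g\neq1$ with $|g\bar T\setminus\bar T|\leq2$.

Then $g\in\bar K$. We cannot have $g\bar T=\bar T$, for then expanding $f_g$ in the triangular basis would show that it is a multiple of $f$. So a complete chain beginning with $1,g$ has $d_2\leq2$. This contradicts~\eqref{tight}.

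\smallskip
\emph{The cases $m=3$ and $m=5$.} Every term of~\eqref{tight} is odd, so $w=3$ and $D=1$. Thus $|\bar K|=(3m+1)/2$ is $5$ or $8$, and $f$ has at least two zeros in $\bar s\bar K$. By~\eqref{cw}, $[N:K]=2$ and $c=3$. Let $\psi_1,\psi_2,\psi_3$ be the characters in $\rho|_N$. Since $f$ vanishes on $K$, those in $\rho'|_N$ are their twists by the non-trivial character of $N/K$. So $f$ is a multiple of $\psi_1+\psi_2+\psi_3$ on $sK$.

This sum vanishes only where $\psi_2/\psi_1$ and $\psi_3/\psi_1$ are the two primitive cube roots of unity. These two ratios separate the points of $\bar K$. Two distinct zeros therefore differ by an element of order $3$ in $\bar K$, which is impossible.

\smallskip
\emph{The case $m=2$.} By (F2), $\bar T$ consists either of two commuting involutions, or of an element of order $3$, $4$ or $6$ and its inverse. So $|\bar K|\leq3$, which contradicts $D=2|\bar K|-2w>0$.

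\smallskip
\emph{The case $m=4$.} Here $D=2$, so $|\bar K|=2w+1$ is odd and at least $7$. If $\bar N$ contains involutions, then they form one conjugacy class of odd size, by Sylow's theorem. On the other hand, $\bar T$ contains an even number of involutions. So it contains none, and $\bar T=\{a^{\pm1},b^{\pm1}\}$.

Conjugation acts on this set through a $2$-group. So $\bar K$ is central in $\bar N$, and $\bar N$ is abelian. By (F4), $N$ is abelian. By (F2), either $\bar N$ is cyclic of order $5$ or $10$, or $a$ and $b$ have order $3$ or $6$. Since $|\bar K|\geq7$, we must have $\bar K\simeq(\Z/3\Z)^2$. Then $w=4$ and $k=9$, and~\eqref{cw} gives (III).
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{t2}.}
Let $E/F$ be the extension corresponding to $N$. Its degree and properties (i)--(iii) follow from (F3) and Proposition~\ref{types}. In the $\ell$-adic case, the statements pass from $G$ to $\mathbf G$ by Zariski density.

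Let $I$ be the stabilizer in $G$ of one character in $\rho|_N$. Then $|I/N|=(n/c)^2$, and the corresponding eigenspace is an irreducible projective representation of $I/N$ of degree $n/c$. The theorem of Howlett--Isaacs~\cite{HI82} states that a finite group of order $e^2$ with an irreducible projective representation of degree $e$ is solvable. So $I/N$ is solvable. Since $[G:I]=c\leq4$, the group $G/N$ is solvable.

If $n\geq2$, then $|G/N|=n^2/c>1$, so $G/N$ has a non-trivial one-dimensional character. By (F3), twisting by it fixes both $\chi$ and $\chi'$. By strong multiplicity one, it fixes $\pi$ and $\pi'$.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{t3}.}
We may assume that $\delta(S^*)<1/n^2$. Since $S\subset S^*$, Proposition~\ref{types} applies, and $\delta(S^*)\geq(1-1/k)/n^2$. It suffices to show that for every odd prime $p$ dividing $n$, either $k=p$, or $p=3$ and $k=9$.

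Such a prime divides $|G/N|$. Choose $g\in G$ of order $p$ modulo $N$. We claim that $g$ centralizes $N$. In cases (I) and (II), it fixes each of the characters of $N$ in $\rho$ and in $\rho'$, because $c\leq2$. In case (III), it acts trivially on $\bar T$, and (F4) applies.

It follows that $f((gx)^p)=f(g^px^p)$ for $x\in N$. As a function of $x$, this is a linear combination of at most $2c$ characters, which all agree on $Z$. On a finite abelian group, a non-zero combination of $j$ characters is non-zero on a proportion at least $1/j$ of the group~\cite{DS89}. So if our function is not identically zero, then
\begin{align*}
\mu(T^*)\geq\mu(T)+\mu(T^*\cap gN)\geq\frac1{2n^2}+\frac1{2c}\cdot\frac c{n^2}=\frac1{n^2},
\end{align*}
contrary to our assumption.

Thus $\bar T$ misses a coset of the subgroup $\bar N^p$ of $p$-th powers. In case (I) this forces $\bar N^p=1$, so $k=p$. In the other cases the missed coset contains a coset of $\bar K^p$ inside $\bar s\bar K$, because $p$ is odd. In case (II) this forces $\bar K^p=1$, so $k=p$. In case (III) it forces $\bar K^p\neq\bar K$, so $p=3$.\qed

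\section{Proof of Theorem~\ref{t4}}\label{s4}

In this section $\kappa$ is arbitrary. The function $f$ is real-analytic, so $1-\delta(S)$ is the proportion of components of $G$ on which $f$ vanishes identically. In particular, $\delta(S)$ is rational.

We will use a theorem of Evertse~\cite{Ev99}: for non-zero complex numbers $b_1,\dots,b_j$, the equation $b_1\zeta_1+\dots+b_j\zeta_j=1$ has at most $(j+1)^{3(j+1)^2}$ solutions in roots of unity for which no subsum vanishes.

\begin{lemma}\label{cosets}
There is a constant $M=M(n)$ such that $1-\delta(S)$ is the measure of a union of at most $M$ cosets of closed subgroups in some compact group.
\end{lemma}

\begin{proof}
Let $G_1\subset G$ be the stabilizer of a maximal torus and a Weyl chamber. It meets each component of $G$ in one coset of the torus, and every element of $G$ is conjugate under $G^0$ to an element of $G_1$~\cite{dS56}. So the zero set of $f$ in $G_1$ has measure $1-\delta(S)$.

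Some finite subgroup meets every component of $G_1$~\cite{BS64}. Together with the torsion points of the torus, it generates a dense torsion subgroup. By the Jordan--Schur theorem, $G_1$ therefore has a closed abelian subgroup $A$ whose index is bounded in terms of $n$.

On a coset $gA$ we have $f(ga)=\sum_ib_i\psi_i(a)$, with at most $2n$ characters $\psi_i$ and non-zero coefficients $b_i$. If the sum is empty, the whole coset lies in the zero set. Otherwise, let $a$ be a torsion point with $f(ga)=0$, and partition the sum into minimal vanishing subsums. Let $A'\subset A$ be the subgroup on which the characters within each part agree. Then $f$ vanishes on $gaA'$. By Evertse's theorem, only boundedly many cosets $aA'$ arise for each partition. The union of all these cosets is closed, and torsion points are dense in $A$. So the union contains every component of $A$ on which $f(ga)$ vanishes identically. It therefore has the same measure as the zero set.
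\end{proof}

\noindent\textbf{Proof of Theorem~\ref{t4}.}
Suppose that there is a strictly decreasing sequence of densities. By Lemma~\ref{cosets}, there is then a sequence of unions of at most $M$ cosets whose measures strictly increase. Pass to a subsequence along which the number of cosets is constant, and the index of each of the subgroups is either constant and finite or tends to infinity. Here we allow infinite indices.

The union of the cosets of the first kind has a measure with bounded denominator. After passing to a further subsequence, this measure is a constant $\mu_0$. The measures of the full unions are at least $\mu_0$ and tend to $\mu_0$. So they cannot strictly increase.\qed

\section{Examples}\label{s5}

We now prove Theorem~\ref{t5}. All the groups below are finite and solvable, so they are Galois groups over every global field~\cite[Theorem 9.6.1]{NSW}. Each representation is irreducible, and is induced from a character of a normal subgroup with abelian quotient. It therefore corresponds to a cuspidal representation, by cyclic automorphic induction~\cite{AC89} over number fields and by~\cite{La02} over function fields.

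Let $H_n\subset{\rm U}(n)$ be the Heisenberg group of order $n^3$. It is generated by a cyclic permutation matrix and ${\rm diag}(1,\zeta,\dots,\zeta^{n-1})$, where $\zeta$ is a primitive $n$-th root of unity. Let $\sigma_n$ be its defining representation. The centre of $H_n$ has index $n^2$. A non-central element $h$ is conjugate to $\xi h$ for some root of unity $\xi$ whose order is a prime dividing $n$. In particular, $\tr h=0$.

\subsection{Examples for Theorem~\ref{t1}}\label{s5-1}

We follow Serre's construction. Let $G=H_n\times\Z/k\Z$, and let $\lambda$ be a faithful character of the second factor. Put $\rho=\sigma_n$ and $\rho'=\sigma_n\otimes\lambda$. The traces differ at $(h,j)$ exactly when $h$ is central and $j\neq0$. So
\begin{align*}
\delta(S)=\frac1{n^2}\Big(1-\frac1k\Big).
\end{align*}

These pairs fall under case (I) of Proposition~\ref{types}. The pair of $S_3$-representations of density $2/9$ constructed by Walji~\cite{Wa14} falls under case (III).

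\subsection{Examples for Theorem~\ref{t3}}\label{s5-2}

Suppose first that $n$ is a power of a prime $p$, and take $k=p$ above. If $h$ is not central, its spectrum is stable under multiplication by the $p$-th roots of unity. So $T^*=T$, and $\delta(S^*)=(1-1/p)/n^2$.

Now let $n=2^bp^a$ with $p$ odd and $a,b\geq1$. Let $\Delta$ be the dihedral group of order $8p$, generated by a rotation $x$ of order $4p$ and a reflection $y$. Let $\tau$ be its standard two-dimensional representation. Define a character $\lambda$ by $\lambda(x)=-1$ and $\lambda(y)=1$. On $G=\Delta\times H_{n/2}$, put
\begin{align*}
\rho=\tau\otimes\sigma_{n/2},\qquad\rho'=\rho\otimes\lambda.
\end{align*}
An element $(d,h)$ lies in $T^*$ exactly when $\lambda(d)=-1$ and the spectrum of $\rho(d,h)$ is not symmetric under $-1$.

If $d$ is a reflection, the spectrum is symmetric. So let $d=x^j$ with $j$ odd. The ratio of the eigenvalues of $\tau(d)$ is $-\xi$, where $\xi^p=1$, and $\xi=1$ exactly when $p\mid j$. If $h$ is not central, its spectrum is stable under $-1$ or under the $p$-th roots of unity. In either case the spectrum of $\rho(d,h)$ is symmetric. If $h$ is central, the spectrum is symmetric exactly when $\xi=1$. There are $2(p-1)$ odd residues $j$ modulo $4p$ that are prime to $p$. Hence
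\begin{align*}
\delta(S^*)=\frac{2(p-1)}{8p}\cdot\frac4{n^2}=\frac1{n^2}\Big(1-\frac1p\Big).
\end{align*}
This completes the proof of Theorem~\ref{t5}.

\begin{thebibliography}{DSW14}

\bibitem[AC89]{AC89} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. 120, Princeton, 1989.

\bibitem[BS64]{BS64} A.~Borel and J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. 39 (1964).

\bibitem[dS56]{dS56} J.~de Siebenthal, \emph{Sur les groupes de Lie compacts non connexes}, Comment. Math. Helv. 31 (1956).

\bibitem[DS89]{DS89} D.~Donoho and P.~Stark, \emph{Uncertainty principles and signal recovery}, SIAM J. Appl. Math. 49 (1989).

\bibitem[DSW14]{DSW14} Z.~Dvir, S.~Saraf and A.~Wigderson, \emph{Improved rank bounds for design matrices and a new proof of Kelly's theorem}, Forum Math. Sigma 2 (2014).

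\bibitem[Eb15]{Eb15} S.~Eberhard, \emph{Commuting probabilities of finite groups}, Bull. Lond. Math. Soc. 47 (2015).

\bibitem[Ev99]{Ev99} J.-H.~Evertse, \emph{The number of solutions of linear equations in roots of unity}, Acta Arith. 89 (1999).

\bibitem[HI82]{HI82} R.~Howlett and I.~M.~Isaacs, \emph{On groups of central type}, Math. Z. 179 (1982).

\bibitem[JS81]{JS81} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).

\bibitem[Ka00]{Ka00} D.~Karger, \emph{Minimum cuts in near-linear time}, J. ACM 47 (2000).

\bibitem[La02]{La02} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).

\bibitem[Ly03]{Ly03} R.~Lyons, \emph{Determinantal probability measures}, Publ. Math. IH\'ES 98 (2003).

\bibitem[MW17]{MW17} K.~Martin and N.~Walji, \emph{Distinguishing finite group characters and refined local-global phenomena}, Acta Arith. 179 (2017).

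\bibitem[Me92]{Me92} R.~Meshulam, \emph{An uncertainty inequality for groups of order $pq$}, European J. Combin. 13 (1992).

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Raj98]{Raj98} C.~S.~Rajan, \emph{On strong multiplicity one for $l$-adic representations}, Internat. Math. Res. Notices (1998).

\bibitem[Ra94]{Ra94} D.~Ramakrishnan, \emph{A refinement of the strong multiplicity one theorem for ${\rm GL}(2)$}, Invent. Math. 116 (1994).

\bibitem[Ra94b]{Ra94b} D.~Ramakrishnan, \emph{Pure motives and automorphic forms}, in: Motives, Proc. Sympos. Pure Math. 55, Part 2, 1994.

\bibitem[Se77]{Se77} J.-P.~Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields, Academic Press, 1977.

\bibitem[Se81]{Se81} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).

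\bibitem[Ts24]{Ts24} K.~M.~Tsang, \emph{Comparing Hecke eigenvalues for pairs of automorphic representations for ${\rm GL}(2)$}, arXiv:2408.01643.

\bibitem[Wa14]{Wa14} N.~Walji, \emph{Further refinement of strong multiplicity one for ${\rm GL}(2)$}, Trans. Amer. Math. Soc. 366 (2014); arXiv:1308.1469.

\bibitem[Wa16]{Wa16} N.~Walji, \emph{Matching densities for Galois representations}, Proc. Amer. Math. Soc. 144 (2016).

\bibitem[Wa19]{Wa19} N.~Walji, \emph{A conjectural refinement of strong multiplicity one for ${\rm GL}(n)$}, arXiv:1812.11232.

\bibitem[Wo22]{Wo22} P.-J.~Wong, \emph{Refinements of strong multiplicity one for ${\rm GL}(2)$}, arXiv:2203.10436.

\end{thebibliography}

\end{document}
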